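\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\vw}{\mathbf w}
\newcommand{\vg}{\mathbf g}
\newcommand{\vE}{\mathbf E}
\newcommand{\vn}{\mathbf n}
\newcommand{\ve}{\mathbf e_3}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ome}{\Omega_\varepsilon}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\TT}{\mathsf T}
\newcommand{\NN}{\mathcal N}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\fb}{\mathfrak b}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
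\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Global nozzle flows with shocks as limits of the\\ three-dimensional Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that weak solutions of the 3D isentropic Navier--Stokes system in a thin nozzle converge to global weak solutions of the 1D Euler system with geometric effects, when the viscosity $\la$ and the width $\ep$ vanish with $\ep\le\la^N$. The convergence is strong, along subsequences, and holds for all time, through shocks and vacuum. The initial data are only required to have bounded energy. For slip walls free of tangential vorticity we also prove the local entropy inequality. The proof averages the flow in mass coordinates and bounds the production of all weak entropies by means of an auxiliary, relaxed density.
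\end{abstract}

\section{Introduction}

Gas flow in a duct of cross-sectional area $A(z)$ is classically described by the system
\begin{equation}\label{euler}
\partial_t(\vr_EA)+\partial_z(\vr_Eu_EA)=0,\qquad
\partial_t(\vr_Eu_EA)+\partial_z(\vr_Eu_E^2A)+A\,\partial_zp(\vr_E)=0,
\end{equation}
with $p(\vr)=\kappa\vr^\gamma$. Its solutions form shocks, and the physical ones obey the entropy inequality
\begin{equation}\label{entropy}
\partial_t\Big(A\Big(\frac{\vr_Eu_E^2}2+\frac{p(\vr_E)}{\gamma-1}\Big)\Big)
+\partial_z\Big(Au_E\Big(\frac{\vr_Eu_E^2}2+\frac{\gamma p(\vr_E)}{\gamma-1}\Big)\Big)\le0 .
\end{equation}
Our aim is to obtain such solutions, globally in time, from the 3D Navier--Stokes system
\begin{equation}\label{ns}
\begin{gathered}
\partial_t\vr+\Div(\vr\vu)=0,\qquad
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr)=\la\Div\mathbb S(\nabla\vu),\\
\mathbb S(\nabla\vu)=\mu\big(\nabla\vu+\nabla^t\vu-\tfrac23\Div\vu\,\mathbb I\big)+\eta\Div\vu\,\mathbb I,\qquad\mu>0,\ \eta\ge0,
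\end{gathered}
\end{equation}
in the channel $\Ome=\{(\mathbf x_h,z)\mid z\in\R,\ \mathbf x_h\in\ep\omega_h(z)\}$, where $|\omega_h(z)|=A(z)$. On the wall we impose $\vu\cdot\vn=0$ and one of the two usual slip conditions:
\begin{align}
[\mathbb S(\nabla\vu)\vn]\times\vn&=0,\label{cs}\\
\curl\vu\times\vn&=0.\label{vs}
\end{align}

Bella, Feireisl, Lewicka and Novotn\'y \cite{BFLN} justified \eqref{euler} as $\ep,\la\to0$, in a channel of finite length under \eqref{cs}, for well-prepared data and as long as \eqref{euler} has a classical solution; see also \cite{Li}. Their relative energy method stops at the first shock. Global solutions of \eqref{euler} were constructed by LeFloch and Westdickenberg \cite{LW} and by Chen and Schrecker \cite{CS}, using the compensated compactness theory of \cite{DiP,LPT,LPS} and approximations other than \eqref{ns}. The limit of physical viscosity for large data is due to Chen and Perepelitsa \cite{CP} in one dimension, and to Chen and Wang \cite{CW} for spherical symmetry and density-dependent viscosity. Both rest on a bound for the density gradient, which is unavailable for \eqref{ns}. Recently Chen, Cheng, Vasseur and Wang \cite{CCVW} proved stability of a weak planar shock in the inviscid limit of 2D flows with density-dependent viscosity, for data exponentially close to planar ones.

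We show that \emph{every} sequence of weak solutions of \eqref{ns} with bounded energy and $\ep\le\la^N\to0$ has a subsequence converging strongly to a global weak solution of \eqref{euler}. Under \eqref{vs}, which we allow in any smooth nozzle, the limit satisfies \eqref{entropy}. Under \eqref{cs} we exclude swirl in round sections and obtain the energy inequality in integrated form. The data may be large, discontinuous, oscillating and fully three-dimensional, and they may contain vacuum.

The proof has two parts. First we average over layers of small fixed mass. A quantitative form of Lions' effective viscous flux identity \cite{Lions} shows that the mean density $R$ and the mean axial stress $\Pi$ satisfy $\Pi=p(R)+O(\sqrt\la)$ in $L^2$. This gives no useful regularity of $R$. We therefore introduce a \emph{relaxed density} $r$, which essentially solves
\[
\la\,\partial_t\log r+p(r)=\Pi
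\]
along particle paths. For the true density of a 1D flow this equation underlies the formula of Kazhikhov and Shelukhin \cite{KS}. Our $r$ stays close to $R$ and satisfies an estimate of the type found by Kanel' \cite{Ka}. With $r$ we form an effective velocity $W$, in the spirit of \cite{BD,KV}. We then evaluate each entropy at $(R,W)$ but its flux at $(r,U)$, where $U$ is the mean velocity. The resulting entropy production contains no spatial derivative of $R$, and it is bounded.

Section \ref{p} states the result. Section \ref{r} reduces \eqref{ns} to one dimension, Section \ref{e} estimates the entropy production, and Section \ref{c} passes to the limit. The Korn inequality and the elliptic estimates that we need in thin channels are proved, independently of the rest, in Section \ref{K}.

\section{Preliminaries and statement of the main result}\label{p}

Let $\omega_h(0)\subset\R^2$ be a smooth, bounded, simply connected domain. The sections $\omega_h(z)$ are its images under a smooth family of diffeomorphisms of $\R^2$, independent of $z$ on $(-\infty,-1]$ and on $[1,\infty)$. At infinity the gas is at rest with a positive density. By a choice of units this density is $1$, and
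\[
\tfrac43\mu+\eta=1,\qquad p(\vr)=\frac{\theta^2}\gamma\vr^\gamma,\quad\theta=\frac{\gamma-1}2,\quad\gamma>\frac32 .
\]
We put $H(\vr)=\big(p(\vr)-p(1)-p'(1)(\vr-1)\big)/(\gamma-1)$ and $a=A'/A$.

The construction in \cite[Lemma 2.1]{BFLN} gives a smooth horizontal gradient field $\mathbf V_h$, vanishing for $|z|\ge1$, such that $\Div_h\mathbf V_h=a$ and $[\mathbf V_h,1]$ is tangent to $\partial\Omega_1$. Hence $\vE=[\ep\mathbf V_h(\mathbf x_h/\ep,z),1]$ is tangent to $\partial\Ome$, equals $\ve$ for $|z|\ge1$, and
\begin{equation}\label{E}
\Div\vE=a,\qquad|\nabla\vE|\le C,\qquad|\vE-\ve|+|\curl\vE|+|\vE\cdot\nabla\vE|\le C\ep .
\end{equation}

\emph{All volume and surface measures on $\Ome$ are divided by $\ep^2$}, also in the norms $\|\cdot\|_q$. Thus $\int f\,dx=\int\Ov f A\,dz$, where $\Ov f(z)$ is the mean over the section. For scalars and vector fields we write
\[
f^\circ=f-\Ov f,\qquad\vg^\circ=\vg-\Ov{g_3}\,\vE,\qquad\text{and}\qquad V=\Ov{u_3}.
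\]
If $\vg$ is tangent to the wall, the divergence theorem gives
\begin{equation}\label{means}
\Ov{\Div\vg}=A^{-1}\partial_z(A\Ov{g_3}),\qquad(\Div\vg)^\circ=\Div\vg^\circ,\qquad\partial_z\Ov f=\Ov{\vE\cdot\nabla f}.
\end{equation}

\subsection{Weak solutions to the Navier--Stokes system}

Let $\iota=1$ under \eqref{cs} and $\iota=0$ under \eqref{vs}. The viscous form is
\begin{equation}\label{form}
\fb(\vu,\vw)=\int\big(\Div\vu\Div\vw+\mu\curl\vu\cdot\curl\vw\big)\,dx
+2\mu\iota\int\big(\nabla\vu:\nabla^t\vw-\Div\vu\Div\vw\big)\,dx .
\end{equation}
For $\iota=1$ it equals $\int\mathbb S(\nabla\vu):\nabla\vw\,dx$. The last integrand is $\Div(\vu\cdot\nabla\vw-\vu\Div\vw)$. So for tangent $\vu$ and scalar $\varphi$,
\begin{equation}\label{null}
\int\big(\nabla\vu:\nabla^t(\varphi\vE)-\Div\vu\Div(\varphi\vE)\big)\,dx=\int_{\partial\Ome}\varphi\,(\vu\cdot\nabla\vE)\cdot\vn .
\end{equation}

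\begin{Definition}
A pair $[\vr,\vu]$ is a \emph{finite energy weak solution} if the following hold.
\begin{itemize}
\item $\vr\ge0$ and $\vr\vu$ are weakly continuous in $t\ge0$, in $L^\gamma_{\rm loc}(\Ov\Ome)$ and $L^{2\gamma/(\gamma+1)}_{\rm loc}(\Ov\Ome)$ respectively. Moreover $\vu\in L^2_{\rm loc}([0,\infty);W^{1,2}(\Ome))$ and $\vu\cdot\vn=0$.
\item The equation $\partial_tb(\vr)+\Div(b(\vr)\vu)=(b(\vr)-\vr b'(\vr))\Div\vu$ holds against test functions in $C_c^\infty((0,\infty)\times\Ov\Ome)$, for $b(\vr)=\vr$ and for all $b\in C^1$ that are constant for large $\vr$.
\item For all tangent $\vw\in C_c^\infty((0,\infty)\times\Ov\Ome;\R^3)$, with $D_t=\partial_t+\vu\cdot\nabla$,
\begin{equation}\label{mom}
\iint\big(\vr\vu\cdot D_t\vw+p(\vr)\Div\vw\big)\,dx\,dt=\la\int\fb(\vu,\vw)\,dt .
\end{equation}
\item The energy $\mathcal E=\int(\frac12\vr|\vu|^2+H(\vr))\,dx$ satisfies $\mathcal E(t)+\la\int_0^t\fb(\vu,\vu)\,ds\le\mathcal E(0)<\infty$ for a.e.\ $t$.
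\end{itemize}
\end{Definition}

This is the class of the Lions--Feireisl existence theory \cite{Lions,FNP,NS}. We make no use of the way a solution was constructed.

\subsection{Main result}

Under \eqref{cs}, rigid rotation in a round pipe is not damped. In this case only, we assume:
\begin{equation}\label{S}
\begin{gathered}
\text{either no section $\omega_h(z)$ is a disc,}\\
\text{or $\Ome$ and the flow are symmetric under $x_1\mapsto-x_1$.}
\end{gathered}
\end{equation}
The second alternative includes axisymmetric flows without swirl.

\begin{Theorem}\label{main}
For every $\gamma>\frac32$ there is $N=N(\gamma)$ with the following property. Let $\la\to0$ along a sequence and let $0<\ep\le\la^N$. Let $[\vr,\vu]$ be corresponding finite energy weak solutions with $\mathcal E(0)\le E_0$, subject either to \eqref{vs}, or to \eqref{cs} and \eqref{S}. Then, along a subsequence, $[\Ov\vr,\Ov{\vr u_3}](0)$ converges weakly to some $[\vr_0,m_0]$, and there is a pair $[\vr_E,u_E]$ such that:
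\begin{itemize}
\item[(i)] For all $T,\ell>0$,
\[
\int_0^T\!\!\int_{\Ome\cap\{|z|<\ell\}}\Big(|\vr-\vr_E|^\gamma+\big|\sqrt\vr\,\vu-\sqrt{\vr_E}\,u_E\ve\big|^2\Big)\,dx\,dt\to0 .
\]
\item[(ii)] $[\vr_E,u_E]$ is a weak solution of \eqref{euler} on $[0,\infty)\times\R$ with initial density $\vr_0$ and momentum $m_0$. It satisfies $\vr_E^{\gamma+1}+\vr_E^{\gamma+\theta}+\vr_E|u_E|^3\in L^1_{\rm loc}([0,\infty)\times\R)$ and
\[
\int_\R\big(\tfrac12\vr_Eu_E^2+H(\vr_E)\big)(t)\,A\,dz\le\liminf_{\la\to0}\mathcal E(0)\qquad\text{for a.e. }t>0 .
\]
The left side of \eqref{entropy} is a finite measure on $(0,T)\times\R$ for every $T$.
\item[(iii)] Under \eqref{vs}, the entropy inequality \eqref{entropy} holds in $\mathcal D'((0,\infty)\times\R)$.
\end{itemize}
\end{Theorem}

\begin{Remark}
Any $[\vr_0,m_0]$ of finite energy may be prescribed, by taking the 3D data $[\vr_0,m_0\ve]$. The right side in (ii) is then the energy of these data.

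The exponent $N$ is computable but large, and the regime $\ep\sim\la$ is not covered. In contrast, the short-time result of \cite{BFLN} needs no relation between $\ep$ and $\la$. We do not prove (iii) under \eqref{cs}, and we do not claim that the limit is independent of the subsequence.
\end{Remark}

\subsection{Conventions}

Fix $T>1$ and let $\la$ be small. Constants $C$ depend on $\gamma,\mu,\Omega_1,E_0,T$. The exponents $\alpha\in(0,\frac12]$ (small) and $K$ (large) depend only on $\gamma$ and may change from line to line. We use the parameters
\[
L=\la^{-2\gamma K_0},\qquad\tau=\la^j,\qquad h=\tau^4,\qquad M=h^{-4},
\]
where $K_0=K_0(\gamma)$ comes from Lemma \ref{Lr}. None of $\alpha,K,K_0$ depends on $j$ or $N$.

A quantity is \emph{negligible} if it is $O(\la^{-K}\tau^\alpha)$. The symbol $\NN$ stands for any term that is $O(\ep^\alpha M^K)$. Only finitely many such terms occur. We first choose $j$ so large that all negligible quantities are $O(\la^2)$. We then choose $N$ so large that all terms $\NN$ are $O(h)$.

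\section{Reduction to one space dimension}\label{r}

Put $\Lambda(t)=1+\|V\|_{W^{1,2}(\R)}+\|\nabla\vu^\circ\|_2$. The energy inequality and Theorem \ref{TK} give
\begin{equation}\label{Lam}
\int_0^{T+1}\Lambda^2\,dt\le\frac C\la,\qquad\big\|\sqrt{1+\vr+\Ov\vr}\;\vu^\circ\big\|_2\le C\ep^{2/3}\Lambda .
\end{equation}
We denote the effective viscous flux by $F=p(\vr)-\la\Div\vu$.

\subsection{Potentials of mass and momentum}

\begin{Lemma}\label{Lpot}
There are continuous functions $Y,\Phi$ of $(t,z)$ with $Y(0,0)=0$ and
\begin{equation}\label{pot}
\begin{gathered}
Y_z=A\Ov\vr,\qquad Y_t=-A\Ov{\vr u_3},\qquad\Phi_z=\Ov{\vr\vu\cdot\vE},\qquad-\Phi_t=\Ov{\vr u_3^2}+\Ov F+G+g_0,\\
G(t,z)=\int_{-\infty}^z\big(a\Ov{\vr u_3^2}+g\big)\,dz' .
\end{gathered}
\end{equation}
Here $g_0,g$ vanish for $|z|>1$, with $\|g_0\|_{L^1}\le C\ep\Lambda$ and $\|g\|_{L^1}\le C(\ep^{2/3}+\iota\la)\Lambda$. For every $z_0$,
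\begin{equation}\label{DY}
\int_{|z-z_0|<1}\big(|D_tY|+|D_t\Phi+\Ov F+G|\big)\,dx\le C\ep^{2/3}\Lambda .
\end{equation}
The function $Y$ is H\"older continuous on unit squares, uniformly in $\la$, and
\begin{gather}
|z-z'|/C-C\le|Y(t,z)-Y(t,z')|\le C(1+|z-z'|),\label{Y}\\
|\Phi(t,z)-\Phi(t',z')|\le C\big(|Y(t,z)-Y(t',z')|^{1/2}+|t-t'|^\alpha\big).\label{Hol}
\end{gather}
\end{Lemma}

\begin{proof}
{\bf 1.} The continuity equation, tested with functions of $(t,z)$, gives $Y$. In \eqref{mom} take $\vw=\varphi(t,z)\vE/A$, so that $\Div\vw=\varphi_z/A$. The convective term is
\[
\int\Big(\Ov{\vr u_3\,\vu\cdot\vE}\,(\varphi_z-a\varphi)+\varphi\,\Ov{\vr\vu\cdot(\vu\cdot\nabla\vE)}\Big)\,dz .
\]
By \eqref{E}, $|\vu\cdot\nabla\vE|\le C(|\vu^\circ|+\ep|V|)$ and $|\curl\vw|\le C\ep(|\varphi|+|\varphi_z|)$, and both vanish for $|z|>1$. By \eqref{null} and the trace bound in \eqref{K1}, the last term of \eqref{form} is at most $C\iota\Lambda\|\varphi\|_\infty$. Together with \eqref{Lam}, this gives
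\[
\partial_t\Ov{\vr\vu\cdot\vE}+\partial_z\big(\Ov{\vr u_3^2}+\Ov F+g_0\big)=-a\Ov{\vr u_3^2}-g
\]
with the stated bounds. This defines $\Phi$.

{\bf 2.} We have $D_tY=A(u_3^\circ\Ov\vr-\Ov{\vr u_3^\circ})$. Likewise $D_t\Phi+\Ov F+G=u_3^\circ\Ov{\vr u_3}-\Ov{\vr u_3u_3^\circ}$, up to a term of $L^1$ norm $O(\ep\Lambda)$. So \eqref{DY} follows from \eqref{Lam}.

The energy bound gives \eqref{Y} and the H\"older continuity of $Y$ in $z$. By Cauchy--Schwarz it also gives \eqref{Hol} for $t=t'$. On unit $z$-intervals, $Y_t$ and $\Phi_t$ are bounded in $L^2_tL^1_z$. Interpolation, as in \cite{LW}, shows that $Y$ and $\Phi$ are H\"older continuous in $t$, and \eqref{Hol} follows.
\end{proof}

\subsection{Averaging over layers of fixed mass}

Let $k_h=h^{-1}k(\cdot/h)$, where $k\in C_c^\infty(-1,1)$ is nonnegative with integral $1$. For $f=f(s,x)$ set
\[
\{f\}(s,y)=\int k_h\big(y-Y(s,z)\big)f\,dx,\qquad[f]=\TT\{f\},\qquad\text{where}\quad\TT\phi(t)=\frac1\tau\int_t^{t+\tau}\phi\,ds .
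\]
We call the set $|Y(s,z)-y|<h$ a \emph{layer}. Its length is bounded by \eqref{Y}. Define
\[
v=[1],\qquad R=1/v,\qquad\langle f\rangle=[f]/v .
\]
For each $(t,y)$, $\langle\cdot\rangle$ is the mean with respect to a probability measure, to which $\Cov$ and $\Var$ refer. We have
\begin{equation}\label{av}
\{\vr\}=1,\qquad\langle\vr\rangle=R,\qquad\int\{f\}\,dy=\int f\,dx,\qquad\partial_y\{\vr f\}=\{f_z/A\}\ \text{ if }f=f(s,z).
\end{equation}
Jensen's inequality gives $\{1\}\,p(1/\{1\})\le\{p(\vr)\}\le C/h$. As $\gamma>\frac32$,
\begin{equation}\label{crude}
h^2/C\le\{1\}\le C/h,\qquad\langle p(\vr)\rangle\le Ch^{-3}.
\end{equation}
Put $\tL=(\TT\Lambda^2)^{1/2}$. Then $\int_0^T\tL^2dt\le C/\la$ and $\tL\le M$. By \eqref{DY}, the kernel $k_h(y-Y)$ is transported by the flow up to an error that contributes only $\NN$ to time averages. For instance,
\begin{equation}\label{Theta}
\Theta:=v_t/v=\langle\Div\vu\rangle+\NN .
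\end{equation}

Let $X(z)=\int_0^zA$. Define the position $Z(t,y)$, the velocity $U$, and the functions $\Psi,w$ by
\[
X(Z)=[\vr X],\qquad U=Z_t,\qquad\Psi=[\vr\Phi],\qquad w=\Psi_y .
\]
Outside the averaging brackets, $A$ and $a$ are evaluated at $Z$. From \eqref{pot} and \eqref{av},
\begin{equation}\label{kin}
AZ_y=v,\qquad AU=[\vr Au_3],\qquad v_t=(AU)_y,\qquad w=[\vr\vu\cdot\vE/A].
\end{equation}
In particular $z=Z(t,y)$ is a change of variables with $v\,dy=A\,dz$. Bounded sets of $y$ and of $z$ correspond to each other, uniformly in $\la$.

\begin{Lemma}\label{Lav}
For every $t\le T$ and every unit interval $I$,
\begin{gather}
\int_\R\big(U^2+w^2+vH(R)\big)\,dy\le C,\qquad\|U\|_\infty^2+\|w\|_\infty^2+\int_{|y|<2L}\Big(\Theta^2v+\frac{w_y^2}v\Big)dy\le C\tL^2,\label{en1}\\
\int_I[\vr|z-Z|^2]\,dy\le C\tau^\alpha,\qquad\int_I\big([\vr|\vu-U\ve|^2]+|Aw-U|^2\big)\,dy\le C\tau^\alpha\tL^2.\label{close}
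\end{gather}
\end{Lemma}

\begin{proof}
By \eqref{Lam}, replacing $\vu$ with $V\ve$ changes $AU$, $w$ and $w_y$ by $\NN$. So \eqref{en1} follows from \eqref{av}, \eqref{Theta} and Jensen's inequality.

Let $f=f(s,z)$ have total variation $\mathsf v$ on the union of the layers with $y\in I$. Then
\[
\int_I\big\{\vr|f-\{\vr f\}|^2\big\}\,dy\le Ch\mathsf v^2 .
\]
We use this for $f=X$ and $f=V/A$, and it remains to control the variation in time. The function $\partial_s\{\vr X\}=\{\vr Au_3\}$ is bounded in $L^2(dy)$, which proves the first bound in \eqref{close}.

Next, $w_0=\partial_y\{\vr\Phi\}$ differs from $\{\vr V/A\}$ by $\Lambda\NN$, and $\|w_0\|_{W^{1,1}(I)}\le C\Lambda$. Integration by parts and \eqref{Hol} give
\[
\int_I|w_0(s)-w_0(s')|^2dy\le C\tau^\alpha\big(\Lambda(s)+\Lambda(s')\big)\qquad\text{for }|s-s'|\le\tau .
\]
Hence $\int_I[\vr|V/A-w|^2]\,dy\le C\tau^\alpha\tL^2$. Since $|w|\le C\tL$, the first bound in \eqref{close} shows that $[\vr|\vu-A(Z)w\ve|^2]$ obeys the same estimate. So does $|Aw-U|^2$, by the formula for $AU$ in \eqref{kin}.
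\end{proof}

\subsection{The mean stress and the relaxed density}

Let $\zeta$ be smooth, with $\zeta=0$ for $y<0$ and $\zeta=1$ for $y>1$. Split $G=G_0+G_1$, where
\[
G_0(s,y)=\int_{-\infty}^y\{\vr u_3^2a/A\}\,dy'+\zeta(y)\int_\R g\,dz .
\]
The kinetic energy of a layer is at most $C\min(1,h\Lambda^2)\le C\sqrt h\,\Lambda$. Also $G_1=0$ on layers with $|y|\ge C$. Therefore
\begin{equation}\label{G1}
|G_1|\le C\varkappa(y)\Lambda\quad\text{on the layer},\qquad\varkappa=\tau^\alpha+\iota\la\zeta_1(y),
\end{equation}
for a fixed nonnegative $\zeta_1\in C_c^\infty(\R)$. Define
\[
\Pi_0=-\Psi_t-\TT G_0,\qquad\Pi=-\Psi_t-\mathcal G,\qquad
\mathcal G=\int_{-\infty}^y\frac aAU^2dy'+\zeta\,\TT\!\int_\R g\,dz-C_1\varkappa\tL .
\]
By \eqref{en1} and \eqref{close}, $\int\big|[\vr u_3^2a/A]-aU^2/A\big|\,dy\le C\tau^\alpha\tL$. We fix the exponent in $\varkappa$ accordingly. For a large constant $C_1$ we then have
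\begin{equation}\label{Pi0}
\tfrac12C_1\varkappa\tL\le\Pi-\Pi_0\le2C_1\varkappa\tL .
\end{equation}
By the definitions and \eqref{Hol},
\begin{equation}\label{w}
w_t+\Pi_y=-\mathcal G_y,\qquad\Big|\mathcal G_y-\frac aAU^2\Big|\le C\la\tL\,\one_{|y|\le C},\qquad\Big|\int_s^t\Pi\,dt'\Big|\le C|t-s|^\alpha .
\end{equation}

We modify the pressure law near vacuum. Set
\[
r_*=\la^{2/(2\gamma+1)},\qquad
P(r)=\begin{cases}p(r),&r\ge r_*,\\ p(r_*)\big(1+\gamma\log(r/r_*)\big),&0<r<r_*.\end{cases}
\]
Then $P\in C^1$, $P\le p$, $P'\ge p'$ and $rP'(r)=\gamma\max(p(r),p(r_*))$. The \emph{relaxed density} $r(t,y)$ is the solution of
\begin{equation}\label{rdef}
\la\,\partial_t\log r+P(r)=\Pi,\qquad r(0,y)=h^{-3}.
\end{equation}
It exists globally because $P$ is increasing, and it is $C^1$ in $y$.

\begin{Lemma}\label{Lr}
We have $R\le8r$. There is $K_0(\gamma)$ such that $h/C\le r\le\la^{-K_0}$ for $t\ge\la$.
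\end{Lemma}

\begin{proof}
{\bf 1.} Fix $y$ and put $\hat\Phi=\Phi+\int_0^sG_0(s',y)\,ds'$. Then $\partial_t[\vr\hat\Phi]=-\Pi_0$, and $D_t\hat\Phi=-\Ov F-G_1$ up to the error in \eqref{DY}. By \eqref{Hol}, $\hat\Phi/\la$ oscillates by $o(1)$ on a layer.

Consider $\mathcal Z=\{e^{-\hat\Phi/\la}\}$. In its time derivative the terms with $\Div\vu$ cancel. Up to the errors in \eqref{DY},
\[
\la\,\partial_s\mathcal Z=\big\{e^{-\hat\Phi/\la}(\la\Div\vu+\Ov F+G_1)\big\}=\big\{e^{-\hat\Phi/\la}(p(\vr)+G_1)\big\}.
\]
By Jensen's inequality, \eqref{crude} and \eqref{G1}, it follows that $\la\,\partial_s\log\mathcal Z\ge\frac12p(1/\{1\})-C\varkappa\Lambda$. Put
\[
q=\TT\log\mathcal Z+[\vr\hat\Phi]/\la=\TT\log\{1\}+o(1).
\]
If $C_1$ is large, Jensen's inequality and \eqref{Pi0} give $\la q_t\ge\frac14p(e^{-q})-\Pi$. Adding \eqref{rdef},
\[
\la\,\partial_t(q+\log r)\ge\tfrac14p(e^{-q})-p(r).
\]
The right side is positive when $re^q\le\frac14$, and $re^q\ge1$ at $t=0$ by \eqref{crude}. So $re^q\ge\frac14$ at all times. Since $e^q\le2v$, we get $rv\ge\frac18$. Then $r\ge h/C$ by \eqref{crude}.

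{\bf 2.} Take $C,\alpha$ from the last bound in \eqref{w}. Choose $r^*=\la^{-K}$ such that $Cs^\alpha\le\la+\frac12p(r^*)s$ for all $s\ge0$. If $r\ge r^*$ on $[s,t]$, then \eqref{rdef} gives
\[
\log r(t)-\log r(s)\le1-p(r^*)(t-s)/(2\la).
\]
As $\log r(0)=O(\log\frac1\la)$, the function $r$ falls below $r^*$ before time $\la$. Afterwards it stays below $er^*$.
\end{proof}

\subsection{The effective viscous flux}

Let $\vr_M=\min(\vr,M)$ and $p_M=p(\vr_M)$. These truncations are admissible in the renormalized equation, by approximation. For any $f\ge0$ we have $\langle f\rangle^{1/\gamma}-f^{1/\gamma}\le\langle f\rangle^{1/\gamma-1}|f-\langle f\rangle|$. Applied to $f=p_M$, this gives
\begin{equation}\label{pi}
0\le\pi:=\langle p_M\rangle-p(\langle\vr_M\rangle)\le\gamma(\Var p_M)^{1/2}.
\end{equation}

\begin{Proposition}\label{Pflux}
For $\beta\in\{1,\vr_M,p_M\}$,
\begin{equation}\label{axial}
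[\beta(\Ov F+G_1)]=\Pi_0[\beta]+O\big(\tau^\alpha[\beta(1+|\Div\vu|)]\big)+\NN .
\end{equation}
Let $Q=(t_1,T)\times(-\ell,\ell)$ with $t_1\ge\la$ and $\ell\le2L$, and put $\mathcal V=\int_Q\Var(\beta)\,v\,dy\,dt$. Then
\begin{equation}\label{flux}
\Big|\int_Q\Cov(\beta,F)\,v\,dy\,dt\Big|\le C\iota(\la\mathcal V)^{1/2}+C\la^{-K}\tau^\alpha(1+\mathcal V^{1/2}).
\end{equation}
\end{Proposition}

\begin{proof}
{\bf 1.} Write $\beta=b(\vr)$ and note that $|b-\vr b'|\le\gamma b$. Fix $(t,y)$. The renormalized equation and \eqref{DY} give
\begin{equation}\label{bt}
|\{\beta\}(s)-[\beta]|\le C\tau[\beta|\Div\vu|]+\NN\qquad\text{for }t\le s\le t+\tau .
\end{equation}
Now test the same equation on $(t,t+\tau)$ with $k_h(y-Y)\phi$, where $\phi=\hat\Phi-\{\vr\hat\Phi\}(t)$. This is allowed, because the test function is continuous, its time derivative is integrable, and its gradient lies in $L^\infty_tL^{6/5}_x$.

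On the layer, \eqref{Hol} gives $\phi=O(\tau^\alpha)$. More precisely, $\phi=O(\sqrt h)$ at time $t$, and $\phi=-\tau\Pi_0+O(\sqrt h)$ at time $t+\tau$. After division by $\tau$,
\[
-\Pi_0\{\beta\}(t+\tau)+O\Big(\frac{\sqrt h}\tau\Big)\sup_s\{\beta\}(s)=-[\beta(\Ov F+G_1)]+O\big(\tau^\alpha[\beta|\Div\vu|]\big)+\NN .
\]
Since $\tau|\Pi_0|\le C\tau^\alpha$ and $\sqrt h=\tau^2$, \eqref{bt} yields \eqref{axial}.

{\bf 2.} Subtract from \eqref{axial} the same identity for $\beta=1$, multiplied by $\langle\beta\rangle$. This gives
\[
|\Cov(\beta,\Ov F)|\le(\Var\beta)^{1/2}\langle G_1^2\rangle^{1/2}+C\tau^\alpha\langle\beta^2\rangle^{1/2}\langle1+|\Div\vu|^2\rangle^{1/2}+\NN .
\]
For $t\ge\la$, Lemma \ref{Lr} and \eqref{pi} show that $\langle\beta^2\rangle\le C\Var\beta+\la^{-K}$. By \eqref{G1}, $\int_Q[G_1^2]$ is at most $C\iota\la$ plus a negligible term. So \eqref{flux} holds with $\Ov F$ in place of $F$.

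{\bf 3.} It remains to treat $v\Cov(\beta,F-\Ov F)=[\beta^\circ F]$. For any $f$ we have $\int_Q[f]=\iint\varphi f\,dx\,ds$, where
\[
\varphi(s,z)=\frac1\tau\int_Q\one_{0<s-t<\tau}\,k_h\big(y-Y(s,z)\big)\,dy\,dt\in[0,1].
\]
This function is H\"older continuous with constant $C/h$, and it vanishes for $|z|\ge CL$. Let $\tilde\varphi$ be its mollification at scale $\ep^{\alpha_0/2}$, with $\alpha_0$ from Lemma \ref{Ltest}. Then $\|\tilde\varphi-\varphi\|_\infty=\NN$.

We apply Lemma \ref{Ltest} to $f=\tilde\varphi\beta$. Its source term $\beta D_t\tilde\varphi+\tilde\varphi(b-\vr b')\Div\vu$ has $L^2$ norm at most $\ep^{-\alpha_0/2}M^K\Lambda$. The field $\vw=\mathcal Bf$ of Lemma \ref{LN} satisfies $\curl\vw=0$, $\Div\vw=\tilde\varphi\beta^\circ$ and $\|\nabla\vw\|_2\le C\|\tilde\varphi\beta^\circ\|_2$. By \eqref{form},
\[
\Big|\iint\varphi\beta^\circ F\,dx\,ds\Big|\le C\iota\la\int\Lambda\|\varphi\beta^\circ\|_2\,ds+\NN\le C\iota\Big(\la\int_Q[|\beta^\circ|^2]\Big)^{1/2}+\NN .
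\]
Finally $\langle|\beta^\circ|^2\rangle\le\Var\beta$, since $\beta^\circ$ is orthogonal to functions of $(s,z)$.
\end{proof}

\subsection{Estimates of the error term}

We write the mean stress as
\begin{equation}\label{const}
\Pi=p(R)-\la\Theta+\mathcal R .
\end{equation}

\begin{Proposition}\label{PR}
We have
\begin{equation}\label{R2}
\int_\la^T\!\!\int_{|y|<2L}\big(\mathcal R^2+\langle|p(\vr)-p(R)|\rangle^2\big)\,v\,dy\,dt\le C\la .
\end{equation}
If $\iota=0$, then for fixed $t_1,\ell>0$,
\begin{equation}\label{R1}
\int_{t_1}^T\!\!\int_{|y|<\ell}\big(R|\mathcal R|+|\mathcal R|^{1+1/\gamma}\big)\,v\,dy\,dt=o(\la).
\end{equation}
\end{Proposition}

\begin{proof}
{\bf 1.} For $t\ge\la$, Lemma \ref{Lr} gives $\langle p_M\rangle\le p(M)R/M\le\frac12p(M)$. Hence
\[
\Cov(p_M,p(\vr))\ge\Var p_M+\tfrac12p(M)\langle p(\vr)-p_M\rangle .
\]
Use \eqref{flux} with $\beta=p_M$ and $Q=(\la,T)\times(-2L,2L)$. Since $\la\int_Q|\Cov(p_M,\Div\vu)|v\le C(\la\mathcal V)^{1/2}$, we obtain
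\[
\int_Q\big(\Var p_M+p(M)\langle p(\vr)-p_M\rangle\big)\,v\le C\la .
\]
By \eqref{crude} and the choice of $M$, the tail $\langle p(\vr)-p_M\rangle$ is negligible in $L^2(Q;v\,dy\,dt)$. So are $\langle\vr-\vr_M\rangle$ and, as $R\le8\la^{-K_0}$, also $p(R)-p(\langle\vr_M\rangle)$. Then \eqref{axial} with $\beta=1$ gives
\[
\mathcal R=\pi+(\Pi-\Pi_0)+\langle G_1\rangle+\text{a term negligible in }L^2(Q;v\,dy\,dt).
\]
Now \eqref{R2} follows from \eqref{G1}, \eqref{Pi0} and \eqref{pi}. If $\iota=0$, then $\mathcal R-\pi$ is itself negligible.

{\bf 2.} Let $\iota=0$. We adapt the classical $\vr\log\vr$ argument of \cite{Lions,FNP}. Let $b_M(\vr)$ equal $\vr\log\vr$ for $\vr\le M$, continued by its tangent line. Then $\vr b_M'-b_M=\vr_M$. Put
\[
\mathcal O=[b_M(\vr)]+\log v=v\big(\langle b_M(\vr)\rangle-b_M(R)\big)\ge0 .
\]
The function $b_M$ is bounded up to a multiple of $\vr$, and $[\vr]=1$. So the renormalized equation and \eqref{Theta} give
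\[
\mathcal O_t=-v\Cov(\vr_M,\Div\vu)+v\langle\vr-\vr_M\rangle\langle\Div\vu\rangle+\NN .
\]
The middle term is negligible in $L^1(Q)$.

Since $|\vr-R|^\gamma\le C|p(\vr)-p(R)|$, for every $\delta>0$ we have
\[
\mathcal O\le[\vr\log\vr-R\log R]\le\delta[1+\vr^\gamma]+C_\delta[|p(\vr)-p(R)|].
\]
By \eqref{R2}, there are times $t_1'\in(t_1/2,t_1)$ at which $\int_{|y|<\ell}\mathcal O\,dy\to0$. On $Q'=(t_1',T)\times(-\ell,\ell)$ we conclude that $\int_{Q'}\Cov(\vr_M,\Div\vu)v\le o(1)$. Now use \eqref{flux} with $\beta=\vr_M$, for which $\mathcal V\le\la^{-K}$ by Step 1. It yields
\[
\int_{Q'}\Cov(\vr_M,p(\vr))\,v\le o(\la).
\]
Define $\hat R$ by $p(\hat R)=\langle p_M\rangle$. By Jensen's inequality,
\[
\Cov(\vr_M,p(\vr))\ge\Cov(\vr_M,p_M)\ge p(\hat R)\big(\hat R-\langle\vr_M\rangle\big)\ge\hat R\pi/\gamma .
\]
As $\pi^{1/\gamma}\le C\hat R$ and $R\le\hat R+\langle\vr-\vr_M\rangle$, this proves \eqref{R1}.
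\end{proof}

\section{The entropy production}\label{e}

This section is purely one-dimensional. We write $P$ for $P(r)$ and set
\[
\Delta p=p(r)-p(R),\qquad B=p(r)-P,\qquad\nu=\frac{rP'(r)}\la,\qquad\nu_*=\frac{p(r_*)}\la,\qquad t_*=\nu_*^{-1/2}.
\]
Here $\nu_*$ is a constant multiple of $\la^{-1/(2\gamma+1)}$, and $\nu_*\le\nu\le\la^{-K}$ for $t\ge\la$. The function $B$ is supported where $r<r_*$. There $R\le8r_*$, so this set has bounded $v\,dy$-measure by \eqref{en1}. For $t\ge\la$, Lemma \ref{Lr} gives
\begin{equation}\label{B}
0\le B\le Cp(r_*)\log\tfrac1\la,\qquad\int\big(B^2+rB+p(r_*)^2\one_{r<r_*}\big)\,v\,dy=o(\la).
\end{equation}

The initial value in \eqref{rdef} is forgotten quickly, by the following consequence of Gronwall's lemma.

\medskip\noindent
$(*)$ \emph{Suppose that $\mathcal F\ge-C$ and $\mathcal F'+\mathcal D\le\phi$ on $(t_0,T)$, where $\mathcal D\ge C^{-1}\nu_*(\mathcal F-C)_+$. If $\mathcal F(t_0)\le\la^{-C}$, then $\int_{t_0+t_*}^T\mathcal D\,dt\le C(1+\|\phi\|_{L^1})$.}

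\subsection{Estimates of the relaxed density}

\begin{Lemma}\label{Ldp}
We have
\begin{equation}\label{dp}
\int_{2t_*}^T\!\int_{|y|<2L}\big(|\Delta p|^2+|\Pi-P|^2\big)\,v\,dy\,dt\le C\la .
\end{equation}
If $\iota=0$, then for fixed $t_1,\ell>0$,
\begin{equation}\label{dp0}
\int_{t_1}^T\!\!\int_{|y|<\ell}\one_{r<\ell}\,|\Delta p|^2\,v\,dy\,dt=o(\la).
\end{equation}
\end{Lemma}

\begin{proof}
{\bf 1.} The ratio $S=rv\ge\frac18$ satisfies
\begin{equation}\label{St}
\la S_t=S(-\Delta p+B+\mathcal R)
\end{equation}
by \eqref{rdef} and \eqref{const}. Let $\Gamma(S)=(S^\gamma-1)/\gamma-\log S$. Then
\[
\la\,\partial_t\big(p(R)v\,\Gamma\big)=v\,\Delta p\,(-\Delta p+B+\mathcal R)-(\gamma-1)\la\,p(R)v\,\Gamma\,\Theta .
\]
Because $S\ge\frac18$, we have $0\le p(R)\Gamma\le C\min\big(|\Delta p|,|\Delta p|^2/p(R)\big)$. With integrals over $|y|<2L$, the functional $\mathcal F=\int p(R)\Gamma v\,dy$ therefore obeys
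\[
\mathcal F'+\frac1{2\la}\int|\Delta p|^2v\le\frac C\la\int(B^2+\mathcal R^2+\la^2\Theta^2)\,v,\qquad\mathcal F\le C+C\int|\Delta p|^2v .
\]
In the second bound we used that the set $R<\frac12$ has bounded $v\,dy$-measure. Now apply $(*)$, using \eqref{en1}, \eqref{R2} and \eqref{B}. Since $\Pi-P=-\Delta p+B+\mathcal R-\la\Theta$, this proves \eqref{dp}.

{\bf 2.} The quantities $S-1$ and $\Delta p$ have the same sign. So \eqref{St} gives
\[
\la\,\partial_t|S-1|+r|\Delta p|\,v\le r(B+|\mathcal R|)\,v .
\]
Distinguishing $r\le2R$ from $r>2R$, we find $r|\mathcal R|\le\frac12r|\Delta p|+C(R|\mathcal R|+|\mathcal R|^{1+1/\gamma})$. Also $|S-1|\le C|\Delta p|^{1/\gamma}v$. By \eqref{dp}, $\int_{|y|<\ell}|S-1|\,dy\to0$ at suitable times in $(t_1/2,t_1)$. Integrating from such a time and using \eqref{R1} and \eqref{B}, we get $\int_{t_1}^T\int_{|y|<\ell}r|\Delta p|v=o(\la)$. Since $|\Delta p|\le Cr^\gamma$, \eqref{dp0} follows.
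\end{proof}

By \eqref{en1}, \eqref{dp}, Lemma \ref{Lr} and the choice of $L$, the integrand in the next formula has integral at most $CL$ over $(2t_*,T)\times(-2L,2L)$. So there are points $y_\pm$, with $L<\pm y_\pm<2L$, such that
\begin{equation}\label{ends}
\int_{2t_*}^T\big(|\Pi-P|^2+p(r)^2+U^2+w^2\big)(t,y_\pm)\,dt\le C .
\end{equation}
Put $I=(y_-,y_+)$ and $Q_\la=(4t_*,T)\times I$. We define the \emph{effective velocity} $W$ by
\[
\xi=\la\,\partial_y\log r,\qquad W=A(w+\xi).
\]
Then $P_y=\nu\xi$. By \eqref{w} and \eqref{rdef},
\begin{equation}\label{xi}
\xi_t+\nu\xi=\Pi_y,\qquad(w+\xi)_t+\nu\xi=-\mathcal G_y .
\end{equation}

\begin{Lemma}\label{LW}
We have $W-U\to0$ in $L^2(Q_\la)$. In $L^1(Q_\la)$,
\begin{equation}\label{Wt}
W_t=-\nu(W-U)+o(1),\qquad AP_y=\nu(W-U)+o(1).
\end{equation}
Let $\omega$ be a function with $0\le\omega(u)\le\min(1,C_\omega|u|^{-1/2})$. Then, with $C$ independent of $\omega$,
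\begin{equation}\label{diss}
\limsup_{\la\to0}\int_{Q_\la}\nu\,(W-U)\Big(\int_U^W\omega(u)\,du\Big)\,dy\,dt\le C .
\end{equation}
\end{Lemma}

\begin{proof}
{\bf 1.} Let $\chi(0)=\chi'(0)=0$ and $0\le\chi''\le1$, and put $\Xi=\chi'(w+\xi)-\chi'(w)$. By \eqref{w} and \eqref{xi},
\begin{equation}\label{kanel}
\frac d{dt}\int_I\big(\chi(w+\xi)-\chi(w)\big)\,dy+\int_I\nu\xi\,\Xi\,dy=\int_I\chi'(w)(\Pi-P)_y\,dy-\int_I\Xi\,\mathcal G_y\,dy .
\end{equation}
After integration by parts, the first term on the right is bounded in $L^1(2t_*,T)$, by \eqref{en1}, \eqref{dp} and \eqref{ends}. The functional on the left lies between $-C$ and $C+\int_I\xi^2$.

{\bf 2.} Take $\chi(s)=s^2/2$, so that $\Xi=\xi$. We have $|\log r|\le C\log\frac1\la$ by Lemma \ref{Lr}. Hence
\[
\Big|\int_I\xi\,\frac aAU^2dy\Big|=\la\Big|\int_I\log r\,\Big(\frac aAU^2\Big)_ydy\Big|\le C\la\log\tfrac1\la\int_{|Z|\le1}(U^2+|U\Theta|)\,v\,dy\le C\la\tL^2\log\tfrac1\la .
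\]
The rest of $\mathcal G_y$ contributes at most $\int_I\xi^2+C\la^2\tL^2$. Moreover $\xi(0)=0$ and $|\Pi_y|\le\la^{-C}$, so $|\xi|\le\la^{-C}$ by \eqref{xi}. Thus $(*)$ gives
\begin{equation}\label{log}
\nu_*\int_{3t_*}^T\!\int_I\xi^2\le\int_{3t_*}^T\!\int_I\nu\xi^2\le C\log\tfrac1\la .
\end{equation}
By \eqref{close}, $Aw-U$ is negligible in $L^2(Q_\la)$, also after multiplication by $\nu$. Hence $W-U\to0$ in $L^2(Q_\la)$. The identities $AP_y=\nu(W-Aw)$ and
\[
W_t=-AP_y+aU(W-U)+O(\la\tL)\one_{|y|\le C}
\]
now give \eqref{Wt}.

{\bf 3.} To remove the logarithm, take $\chi''=\one_{[-m,m]}$ with $m=\log^3\frac1\la$. Then $|\Xi|\le2m$. Also $|w\,\Xi|\le4m|\xi|$, because for $|w|>2m$ we have $\Xi=0$ unless $|\xi|\ge|w|/2$. Therefore
\[
|\Xi|U^2\le Cm\big(|\xi w|+|Aw-U|^2\big).
\]
By \eqref{log}, the last term of \eqref{kanel} tends to $0$ in $L^1(3t_*,T)$. We integrate \eqref{kanel} from a time in $(3t_*,4t_*)$ at which $\int_I\xi^2\le1$, and obtain $\int_{Q_\la}\nu\xi\,\Xi\le C$.

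In \eqref{diss} we may replace $U$ by $Aw$ at a negligible cost. Since $\omega(As)\le\chi''(s)+CC_\omega m^{-1/2}$, the integrand is then at most $C\nu\xi\,\Xi+CC_\omega m^{-1/2}\nu\xi^2$. The integral of the second term tends to $0$ by \eqref{log}.
\end{proof}

\subsection{The entropy balance}

We recall the weak entropies of the isentropic Euler system \cite{LPT}. Let $\E$ denote integration in $\sigma\in(-1,1)$ against the probability density proportional to $(1-\sigma^2)^{(3-\gamma)/(2\gamma-2)}$. This density is even and square integrable. For a state $(\rho,u)$ write $c=\rho^\theta$, and for a function $\psi$ put
\[
e(\rho,u)=\E\,\psi(u+c\sigma),\qquad f(\rho,u)=\theta\rho c\,\E\big[\sigma\psi(u+c\sigma)\big],\qquad q=\rho ue+f .
\]
Then $(\rho e,q)$ is an entropy pair. For $\psi(s)=s^2/2$ it is the pair in \eqref{entropy}, with $f=pu$. Integration by parts in $\sigma$ gives $f_\rho=p'e_u$, and clearly $f_u=\rho^2e_\rho$. Consequently
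\begin{equation}\label{diff}
de_u=\E\big[\psi''(u+c\sigma)(du+\sigma\,dc)\big],\qquad df_u=\theta\rho c\,\E\big[\psi''(u+c\sigma)(\sigma\,du+dc)\big].
\end{equation}

We call $\psi\in C^{1,1}$ \emph{admissible} if $|\psi''|\le1$ and $\psi''$ is supported in some interval $[-m,m]$. For such $\psi$, both $\E|\psi''(u+c\sigma)|$ and $f_u$ vanish when $|u|>c+m$. Also $|f_u|\le C\min(p,m\rho c)$, and $\E|\psi''(u+c\sigma)|\le C_\psi c^{-1/2}$ by Cauchy--Schwarz. Hence
\begin{equation}\label{adm}
\E|\psi''(u+c\sigma)|\le\min\big(1,C_\psi(|u|+c)^{-1/2}\big),\qquad|uf_u|\le Cp\min(|u|,m).
\end{equation}
To account for the modified pressure, put
\[
\tilde f(r,u)=f(r,u)-\int_r^\infty e_u(\rho,u)\,(P'-p')(\rho)\,d\rho .
\]
Then $\tilde f_r=P'e_u$ and $|\tilde f-f|+|\tilde f_u-f_u|\le C_\psi B$.

\begin{Proposition}\label{Pent}
Let $\psi$ be admissible. Then, with $o(1)$ understood in $L^1(Q_\la)$,
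\begin{equation}\label{bal}
\partial_te(R,W)+\partial_y\big(A\tilde f(r,U)\big)=av\,(f-uf_u)(R,U)+v\,\Sigma_\psi+o(1),
\end{equation}
where
\[
\Sigma_\psi=\big(f_u(r,U)-f_u(R,W)\big)\Theta-R\nu\,(W-U)\big(e_u(R,W)-e_u(r,U)\big).
\]
With $C$ independent of $\psi$,
\begin{equation}\label{Sig}
\limsup_{\la\to0}\int_{Q_\la}|\Sigma_\psi|\,v\,dy\,dt\le C .
\end{equation}
Assume in addition that $\iota=0$, that $\psi$ is convex, and that
\begin{equation}\label{slow}
\big|\E[\sigma\psi''(u+c\sigma)]\big|\le\delta\big(\E\,\psi''(u+c\sigma)\big)^{1/2}\qquad\text{for all }u\in\R,\ c>0 .
\end{equation}
Then for all $t_1,\ell>0$,
\begin{equation}\label{Sig+}
\limsup_{\la\to0}\int_{t_1}^T\!\!\int_{|y|<\ell}(\Sigma_\psi)_+\,v\,dy\,dt\le C\delta^2 .
\end{equation}
\end{Proposition}

\begin{proof}
{\bf 1.} We have $A_y=av$ and $AU_y=v_t-avU$. By the chain rule,
\begin{align*}
\partial_te(R,W)&=-f_u(R,W)\,v_t+e_u(R,W)\,W_t,\\
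\partial_y\big(A\tilde f(r,U)\big)&=\tilde f_u(r,U)\,v_t+e_u(r,U)\,AP_y+av\,(\tilde f-u\tilde f_u)(r,U).
\end{align*}
Add these and use \eqref{Wt}, noting that $e_u$ is bounded. By \eqref{en1} and \eqref{B}, we may replace $\tilde f$ by $f$ on the right.

Replacing $r$ by $R$ in the last term costs $C_\psi|a|(1+|U|^{1/2})|\Delta p|v$, by $f_\rho=p'e_u$ and \eqref{adm}. This is $O(\la^{1/4})$ in $L^1(Q_\la)$. So \eqref{bal} holds.

{\bf 2.} Put $\Delta c=|r^\theta-R^\theta|$. Since $R\le8r$,
\begin{equation}\label{alg}
r^{1+\theta}\Delta c\le C|\Delta p|,\qquad R^{2+2\theta}\le C\la R\nu,\qquad R\nu(\Delta c)^2\le\frac C\la\big(|\Delta p|^2+p(r_*)^2\one_{r<r_*}\big).
\end{equation}
Let $U'$ be the point between $U$ and $W$ at distance $\min(\Delta c,|W-U|)$ from $U$. In the $(c,u)$-plane, join $(r^\theta,U)$ to $(R^\theta,U')$ by a segment, and $(R^\theta,U')$ to $(R^\theta,W)$ by a second one. Splitting the increments of $e_u$ and $f_u$ accordingly, we write $\Sigma_\psi=\Sigma'+\Sigma''$.

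Let $\omega(u)=\sup_{c>0}\E|\psi''(u+c\sigma)|$ and $\mathcal D=R\nu(W-U)\int_U^W\omega$. We use \eqref{diff} and \eqref{alg}. The increment of $f_u$ is at most $C|\Delta p|$ on the first segment, and at most $C(\la\mathcal D)^{1/2}$ on the second. If $|W-U|\le\Delta c$, the total increment of $e_u$ is at most $2\Delta c$. Otherwise $|dc|\le|du|$ along the whole path, and the increment is at most $2|\int_U^W\omega|$. Hence
\[
|\Sigma_\psi|\le C\big(\la\Theta^2+\la^{-1}|\Delta p|^2+R\nu(\Delta c)^2+\mathcal D\big).
\]
Now \eqref{Sig} follows from \eqref{en1}, \eqref{B}, \eqref{dp} and \eqref{diss}.

{\bf 3.} Let $\psi$ be convex. By \eqref{adm}, the mean of $\E\psi''$ over the first segment is at most $\min(1,C_\psi r^{-\theta/2})$. If $|W-U|>\Delta c$, then $du+\sigma\,dc$ has the sign of $W-U$ on this segment, so the $e_u$-part of $\Sigma'$ is nonpositive. In both cases,
\[
\Sigma'\le C\min(1,C_\psi r^{-\theta/2})\big(|\Delta p||\Theta|+R\nu(\Delta c)^2\big).
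\]
Integrate the right side against $v\,dy\,dt$ over $(t_1,T)\times(-\ell,\ell)$, and let $\ell'$ be large. The set $r<\ell'$ contributes $o(1)$, by \eqref{dp0} and \eqref{alg}. The set $r\ge\ell'$ contributes at most $C_\psi(\ell')^{-\theta/2}$. So the integral tends to $0$.

Let $J$ be the increment of $e_u$ on the second segment, so that $(W-U)J\ge0$. By \eqref{diff}, \eqref{slow} and Cauchy--Schwarz, the increment of $f_u$ there is at most $\theta R^{1+\theta}\delta((W-U)J)^{1/2}$. Thus
\[
\Sigma''\le C\delta|\Theta|\big(\la R\nu(W-U)J\big)^{1/2}-R\nu(W-U)J\le C\delta^2\la\Theta^2 .
\]
This proves \eqref{Sig+}.
\end{proof}

\section{Convergence}\label{c}

From now on we regard $R,U$ and the other averaged quantities as functions of $(t,z)$, through $z=Z(t,y)$. Recall that $dy=RA\,dz$.

For admissible $\psi$ we have $|e(R,W)-e(R,U)|\le C_\psi|W-U|$ and $|\tilde f(r,U)-f(R,U)|\le C_\psi(|\Delta p|+B)$. By \eqref{en1} and Lemmas \ref{Ldp} and \ref{LW}, the balance \eqref{bal} becomes
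\begin{equation}\label{balE}
\partial_t\big(ARe(R,U)\big)+\partial_z\big(Aq(R,U)\big)=A'\,(f-uf_u)(R,U)+A\Sigma_\psi+o(1)+\Div_{t,z}o(1).
\end{equation}
Here $o(1)$ is understood in $L^1_{\rm loc}((0,T)\times\R)$.

\subsection{Higher integrability}

The second bound below uses a truncation of the odd entropy of \cite{LPT}; compare \cite{LW,CP}.

\begin{Lemma}\label{Lhi}
Let $\ell\ge1$. There is a constant $C(\ell)$ such that, for all $t_1>0$ and $m\ge1$,
\begin{gather}
\int_\la^T\!\!\int_{-\ell}^\ell R^{\gamma+1}\,dz\,dt\le C(\ell),\label{hi1}\\
\limsup_{\la\to0}\int_{t_1}^{T-1}\!\!\int_{-\ell}^\ell\big(RU^2+p(R)\big)\min(|U|+R^\theta,m)\,dz\,dt\le C(\ell).\label{hi2}
\end{gather}
\end{Lemma}

\begin{proof}
{\bf 1.} Integrate \eqref{const} in $dy\,dt$ over $(\la,T)$ and a bounded $y$-interval. By \eqref{w}, \eqref{en1} and \eqref{R2},
\[
\iint p(R)\,dy\,dt\le C(\ell)+C\Big(\la\iint R\,dy\,dt\Big)^{1/2}.
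\]
This gives \eqref{hi1}.

{\bf 2.} Consider first the odd function with derivative $\min(|s|,m)$. For it, $e(\rho,0)=0$, and $e_u$ is comparable to $\mathfrak m=\min(|u|+c,m)$, uniformly in $m$. Hence $ue\ge u^2\min(|u|,m)/C$, and $f=\int_0^\rho p'e_u\,d\rho$ is comparable to $p\,\mathfrak m$.

Now let $\psi$ be odd with $\psi'(s)=\min(|s|,m)-\E|\sigma|$. Using also \eqref{adm}, we get
\begin{equation}\label{odd}
q\ge(\rho u^2+p)(\mathfrak m/C-1),\qquad|f-uf_u|\le Cp\,(\mathfrak m+1).
\end{equation}
Since $e_u(1,0)=0$, \eqref{diff} gives $|e_u|\le|u|+|c-1|$. Thus
\[
|e|\le C\big(u^2+H(\rho)/\rho\big),\qquad|f|\le C(1+p^2+u^2).
\]

Let $\varphi(z)$ be Lipschitz and nonincreasing. We take it equal to $1$ for $z\le-\ell$, to $e^{-k(z+\ell)}$ for $|z|\le\ell$, and to $0$ for $z\ge\ell+1$. Let $\chi\in C_c^\infty(0,T)$ satisfy $0\le\chi\le1$, $\chi=1$ on $[t_1,T-1]$ and $\|\chi'\|_{L^1}=2$. Multiply \eqref{bal} by $\chi(t)\varphi(Z)$ and integrate over $Q_\la$.

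The term with $\chi'$ is bounded by \eqref{en1} and Lemma \ref{LW}. The flux at $y_-$ is bounded by \eqref{ends}, and the production by \eqref{Sig}. Therefore
\[
\iint\chi\,|\varphi'|\,q(R,U)A\,dz\,dt\le C+C\iint_{|z|\le1}\chi\varphi\,|f-uf_u|(R,U)\,dz\,dt+o(1),
\]
with $C$ independent of $m$, $t_1$ and $k$. On $[-\ell,\ell]$ we have $|\varphi'|=k\varphi$. For large $k$, \eqref{odd} lets us absorb the term $p\,\mathfrak m$ on the right. The other terms are controlled by the energy, and \eqref{hi2} follows.
\end{proof}

\subsection{Convergence to the Euler system: the proof of Theorem \ref{main}}

We use two known results.

\medskip\noindent
(A) (Chen and Perepelitsa \cite{CP}; stated in this form in \cite[Theorem 1.2]{HPWWZ}.) \emph{Let $\gamma>1$. Let $(\rho_n,u_n)$ be such that $\rho_n^{\gamma+1}+\rho_n^{\gamma+\theta}+\rho_n|u_n|^3$ is bounded in $L^1_{\rm loc}([0,\infty)\times\R)$. Suppose that $\partial_t(\rho_ne(\rho_n,u_n))+\partial_zq(\rho_n,u_n)$ is precompact in $H^{-1}_{\rm loc}((0,\infty)\times\R)$ for each $\psi\in C_c^2(\R)$. Then a subsequence of $(\rho_n,\rho_nu_n)$ converges almost everywhere.}

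\medskip\noindent
(B) (Conti, Dolzmann and M\"uller \cite[Lemma]{CDM}.) \emph{On a bounded Lipschitz domain, let $|\vg_n|^2$ be equi-integrable, and let $\Div\vg_n\to0$ in the dual of $W_0^{1,\infty}$. Then $\Div\vg_n\to0$ in $H^{-1}$.}

\medskip
{\bf 1.} \emph{Compactness.} The functions $R,U$ do not depend on $T$. Let $m_\la\to\infty$. Replace $(R,U)$ by $(0,0)$ outside the set where
\[
1/m_\la<t<m_\la,\qquad|z|<m_\la,\qquad|U|+R^\theta<m_\la .
\]
If $m_\la$ grows slowly enough, Lemma \ref{Lhi} shows that the modified sequence satisfies the bounds in (A).

Let $\psi\in C_c^2$; it is a multiple of an admissible function. As in \eqref{adm}, $|\rho e|+|q|\le C_\psi\rho(1+c)^{1/2}$. By the energy bound, the modification changes the entropy pair by $o(1)$ in $L^1_{\rm loc}$. By \eqref{hi1}, the square of the pair is locally equi-integrable, because $2+\theta<\gamma+1$. By \eqref{Sig}, \eqref{adm} and \eqref{balE}, its divergence is locally precompact in the dual of $W_0^{1,\infty}$. Hence it is precompact in $H^{-1}_{\rm loc}$ by (B), and (A) applies.

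So, along a subsequence, $(R,RU)$ converges locally in measure to a limit $(\vr_E,\vr_Eu_E)$, where we set $u_E=0$ in vacuum. By \eqref{hi2}, the energy carried locally by the set $|U|+R^\theta>m$ is $O(1/m)$ in the limit. Consequently
\begin{equation}\label{conv}
R\to\vr_E\ \text{ in }L^\gamma_{\rm loc},\qquad\sqrt R\,U\to\sqrt{\vr_E}\,u_E\ \text{ in }L^2_{\rm loc}.
\end{equation}
The integrability in (ii) follows from Lemma \ref{Lhi} and Fatou's lemma.

{\bf 2.} \emph{Return to three dimensions.} Let $\varphi\in C_c^\infty((0,T)\times\R)$. For any $\phi$ we have $\iint\varphi\phi\,dx\,dt=\iint[\varphi\phi]\,dy\,dt$. Take $\phi=\vr$, $\vr\vu$, $\vr|\vu|^2$ or $p(\vr)$. By \eqref{close} and \eqref{R2}, we may replace $[\varphi\phi]$ with $\varphi(t,Z)$ times $1$, $U\ve$, $U^2$ or $p(R)v$, at a cost of $o(1)$. For the pressure we use here that
\[
p(\vr)\le C\vr R^{\gamma-1}+C|p(\vr)-p(R)|\qquad\text{and}\qquad R\le8\la^{-K_0}.
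\]
By \eqref{conv}, the sectional means of these four quantities converge in distributions to $\vr_E$, $\vr_Eu_E\ve$, $\vr_Eu_E^2$ and $p(\vr_E)$.

Rescale $\Ome$ to $\Omega_1$ and let $\varphi\ge0$. Since $\vr_E$ depends only on $(t,z)$,
\[
\iint\varphi\,\big(p(\vr)-p(\vr_E)-p'(\vr_E)(\vr-\vr_E)\big)\,dx\,dt\to0 .
\]
Hence $\vr\to\vr_E$ in $L^\gamma_{\rm loc}$. Any weak $L^2$ limit $\vg$ of $\sqrt\vr\,\vu$ then satisfies $\sqrt{\vr_E}\,\Ov{g_3}=\vr_Eu_E$. Expanding the square, we get $\iint\varphi|\sqrt\vr\,\vu-\sqrt{\vr_E}u_E\ve|^2\to0$. Short time intervals near $t=0$ contribute little, by the energy bound. This proves (i).

The terms $\la\Ov{\Div\vu}$, $g_0$ and $g$ tend to $0$ in $L^1_{\rm loc}([0,\infty)\times\R)$. So we can pass to the limit in the two balance laws expressed by \eqref{pot}, including their initial values. This gives \eqref{euler} with data $[\vr_0,m_0]$. The energy inequality in (ii) follows from Fatou's lemma.

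{\bf 3.} \emph{The entropy inequality.} We approximate $s^2/2$ by functions whose second derivative varies slowly on a logarithmic scale. Let $\chi:\R\to[0,1]$ be Lipschitz, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Define
\[
\chi_m(s)=\chi(m^{-1}\log|s|),\qquad\psi_m''=\chi_m^2,\qquad\psi_m(0)=\psi_m'(0)=0 .
\]
The variance of $\log|\sigma+x|$ under $\E$ is bounded uniformly in $x\in\R$. For $|x|\le2$ this holds because the density is square integrable. For $|x|>2$ the function oscillates by at most $\log3$. Hence $\phi=\chi_m(u+c\sigma)$ has variance at most $Cm^{-2}$, for all $u$ and $c$. As $\E\sigma=0$,
\[
|\E[\sigma\phi^2]|=\big|\E[\sigma(\phi-\E\phi)(\phi+\E\phi)]\big|\le Cm^{-1}(\E\phi^2)^{1/2}.
\]
So $\psi_m$ satisfies \eqref{slow} with $\delta=C/m$.

For $\psi=\psi_m$, the functions $\rho e$, $q$ and $f-uf_u$ are bounded by $C_m(\rho+\rho u^2+p)$. By \eqref{conv} we may let $\la\to0$ in \eqref{balE}. It follows that the distribution
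\[
\partial_t(A\vr_Ee)+\partial_z(Aq)-A'(f-uf_u),\qquad\text{evaluated at }(\vr_E,u_E),
\]
is a measure on $(0,T)\times\R$. Its mass is at most $C$, by \eqref{Sig}. If $\iota=0$, its positive part has mass at most $Cm^{-2}$, by \eqref{Sig+}.

Finally let $m\to\infty$. The integrability in (ii) allows dominated convergence, and the distribution tends to the left side of \eqref{entropy}. This completes (ii) and proves (iii). \qed

\section{Korn's inequality and the Neumann problem in thin channels}\label{K}

Throughout this section $\ep$ is small, and all constants are independent of it. A \emph{cell} is a set $\Ome\cap\{|z-z_0|<\ep\}$. After dilation by $1/\ep$, the cells have uniformly smooth lateral boundaries.

\subsection{A Korn inequality}

\begin{Theorem}\label{TK}
Let $\vu\in W^{1,2}(\Ome;\R^3)$ be tangent to the wall. Then
\begin{equation}\label{K1}
\ep^{-1}\|\vu^\circ\|_2+\ep^{-2/3}\|\vu^\circ\|_6+\ep^{-1/2}\|\vu^\circ\|_{L^2(\partial\Ome)}\le C\|\nabla\vu^\circ\|_2 .
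\end{equation}
Let also $\vr\ge0$ satisfy $\int(\frac12\vr|\vu|^2+H(\vr))\,dx\le E_0$, and assume \eqref{S} if $\iota=1$. Then
\begin{equation}\label{K2}
\big\|\sqrt{1+\vr+\Ov\vr}\;\vu^\circ\big\|_2\le C\ep^{2/3}\|\nabla\vu^\circ\|_2,\qquad\|V\|_{W^{1,2}}^2+\|\nabla\vu^\circ\|_2^2\le C\big(1+\fb(\vu,\vu)\big).
\end{equation}
\end{Theorem}

\begin{proof}
{\bf 1.} Write $\vu^\circ=[\mathbf v,0]+\phi\vE$. On each section, $\phi$ has mean zero and $\mathbf v$ is tangent to the boundary. The Poincar\'e inequality holds for both; see \cite[Section 5.2]{BFLN} for tangent fields. This gives the $L^2$ bound in \eqref{K1}. The Sobolev and trace inequalities on cells give the other two.

The densities $\vr$ and $\Ov\vr$ are bounded in $L^\infty+L^\gamma$, and $2\gamma/(\gamma-1)<6$. So the first bound in \eqref{K2} follows from H\"older's inequality.

{\bf 2.} We claim that $\|\nabla\vu^\circ\|_2^2\le C\fb(\vu^\circ,\vu^\circ)$. By \eqref{E} and \eqref{K1}, $\nabla\vu^\circ$ and $\nabla[\mathbf v,\phi]$ differ in $L^2$ by $O(\ep)\|\nabla\vu^\circ\|_2$. By \eqref{null} and \eqref{K1},
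\[
\int\big(\partial_z\mathbf v\cdot\nabla_h\phi-\Div_h\mathbf v\,\partial_z\phi\big)\,dx=O(\ep)\|\nabla\vu^\circ\|_2^2 .
\]
We use this to eliminate the mixed terms. Up to errors of the same size, $\int(|\Div\vu^\circ|^2+|\curl\vu^\circ|^2)$ equals
\[
\int\big(|\Div_h\mathbf v|^2+|\curl_h\mathbf v|^2+|\partial_z\mathbf v|^2+|\nabla\phi|^2\big)\,dx .
\]
Let $\mathbb D^0$ and $\mathbb D^0_h$ denote the trace-free symmetric gradients in three and two dimensions. In the same sense, $2\int|\mathbb D^0\vu^\circ|^2$ equals
\[
\int\big(2|\mathbb D_h^0\mathbf v|^2+\tfrac13|\Div_h\mathbf v+\partial_z\phi|^2+|\partial_z\mathbf v|^2+|\nabla\phi|^2\big)\,dx .
\]

For $\iota=0$ we apply the planar div--curl inequality for tangent fields on the simply connected sections. For $\iota=1$ we apply the planar Korn inequality for tangent fields. It holds because \eqref{S} excludes nonzero rigid motions. Both constants are scale invariant. They are uniform in $z$, since the sections form a smooth compact family. The claim follows, and with it
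\begin{equation}\label{K3}
\|\nabla\vu^\circ\|_2^2\le C\fb(\vu,\vu)+C\|V\|_{W^{1,2}}^2 .
\end{equation}

{\bf 3.} By \eqref{means},
\[
\Ov{\Div\vu}=V'+aV,\qquad\Ov{(\mathbb D^0\vu)_{33}}=\tfrac23\big(V'-\tfrac12aV\big)+O\big(\ep\,\Ov{|\nabla\vu^\circ|}\big).
\]
Take $k=1$ if $\iota=0$, and $k=-\frac12$ if $\iota=1$. Then $\|(A^kV)'\|_2^2\le C\fb(\vu,\vu)+C\ep^2\|\nabla\vu^\circ\|_2^2$.

The set $\Ov\vr<\frac12$ has measure at most some $C_0$. The Poincar\'e inequality on intervals of length $2C_0$ therefore gives
\[
\|V\|_{W^{1,2}}^2\le C\int\Ov\vr V^2dz+C\|(A^kV)'\|_2^2\le C\big(1+\fb(\vu,\vu)\big)+C\ep^{4/3}\|\nabla\vu^\circ\|_2^2 .
\]
Combined with \eqref{K3}, this proves \eqref{K2}.
\end{proof}

\subsection{Gradient test functions}

Let $\mathcal Q$ be the orthogonal projection of $L^2(\Ome;\R^3)$ onto gradients. For $f\in L^2$, let $\mathcal Bf$ be the $L^2$ gradient field with $\Div\mathcal Bf=f^\circ$ and $\mathcal Bf\cdot\vn=0$. It exists because $|\int f^\circ\psi\,dx|\le C\ep\|f\|_2\|\nabla\psi\|_2$.

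\begin{Lemma}\label{LN}
We have $(\mathcal Bf)^\circ=\mathcal Bf$. For $2\le s<\infty$,
\[
\ep^{-1}\|\mathcal Bf\|_s+\|\nabla\mathcal Bf\|_s\le C_s\|f^\circ\|_s,\qquad\|\mathcal Bf\|_\infty\le C\ep\|f\|_\infty,\qquad\|\mathcal Q\vg^\circ\|_s\le C_s\|\vg\|_s .
\]
\end{Lemma}

\begin{proof}
The field $\vw=\mathcal Bf+\mathcal Q\vg^\circ=\nabla\phi$ satisfies $\int\vw\cdot\nabla\psi=\int(\vg^\circ\cdot\nabla\psi-f^\circ\psi)$. Functions $\psi(z)$ show that $\Ov{w_3}=0$.

Take $\psi=\chi^2\phi^\circ$ with $\chi=e^{-\delta|z-z_0|/\ep}$. The terms containing $\partial_z\Ov\phi$ vanish, since $w_3$ and $g_3^\circ$ have zero sectional mean. Moreover $\|\chi\phi^\circ\|_2\le C\ep\|\chi\vw\|_2$. For a small fixed $\delta$ we obtain
\[
\|\chi\vw\|_2\le C\big(\ep\|\chi f^\circ\|_2+\|\chi\vg^\circ\|_2\big).
\]
Thus the mean square of $\vw$ on a cell is bounded by the mean squares of the data on all cells, with exponentially decaying weights. Insert this into the local $W^{2,s}$ and $W^{1,s}$ estimates for the Neumann problem on the dilated cells. Summation over cells gives the $L^s$ bounds. Sobolev embedding on a single cell gives the $L^\infty$ bound.
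\end{proof}

The last lemma shows that inertia does not affect the balance of forces across a section.

\begin{Lemma}\label{Ltest}
There is $\alpha_0(\gamma)>0$ with the following property. Let $[\vr,\vu]$ be as in Theorem \ref{main}. Let $f$ be bounded, with compact support in $(0,\infty)\times\Ov\Ome$. Suppose that $\partial_tf+\Div(f\vu)=\phi\in L^2$ holds weakly up to the wall. Then $\vw=\mathcal Bf$ satisfies
\[
\Big|\iint p(\vr)f^\circ\,dx\,dt-\la\int\fb(\vu,\vw)\,dt\Big|\le C\ep^{\alpha_0}\int\Lambda\,\mathcal S\,dt,\qquad\mathcal S=\|\phi\|_2+(\|f\|_2+\|f\|_\infty)\Lambda .
\]
\end{Lemma}

\begin{proof}
{\bf 1.} By \eqref{means}, $\partial_t\vw=\mathcal B\phi-\mathcal Q(f\vu)^\circ$. By \eqref{K1}, $\|\vu\|_2+\|\vu\|_6\le C\Lambda$. Lemma \ref{LN} and \eqref{K1} then give
\begin{equation}\label{Dw1}
\|\partial_t\vw\|_s+\|\vu\cdot\nabla\vw\|_s\le C_s\mathcal S\qquad\text{for }2\le s<6 .
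\end{equation}

{\bf 2.} In $L^2$ there is a cancellation. We have $(f\vu)^\circ=\vu\Div\vw+\Ov f\vu^\circ-\Ov{fu_3^\circ}\,\vE$. The last two terms, and also $\mathcal B\phi$, are $O(\ep\mathcal S)$ in $L^2$. For the remaining part of $D_t\vw$ we use
\begin{align*}
\vu\cdot\nabla\vw&=\nabla(\vu\cdot\vw)-\textstyle\sum_iw_i\nabla u_i,\\
\curl(\vu\times\vw)&=\vu\Div\vw-\vw\Div\vu+\vw\cdot\nabla\vu-\vu\cdot\nabla\vw .
\end{align*}
The first identity holds because $\curl\vw=0$. Since $\vu$ and $\vw$ are tangent, $\vu\times\vw$ is normal to the wall, and so $\mathcal Q\curl(\vu\times\vw)=0$. Therefore
\[
\vu\cdot\nabla\vw-\mathcal Q(\vu\Div\vw)=\mathcal Q(\vw\cdot\nabla\vu-\vw\Div\vu)-(1-\mathcal Q)\textstyle\sum_iw_i\nabla u_i .
\]
The $L^2$ norm of the right side is at most $C\|\vw\|_\infty\Lambda\le C\ep\mathcal S$. Hence $\|D_t\vw\|_2\le C\ep\mathcal S$.

{\bf 3.} Because $\gamma>\frac32$, there is $s\in[2,6)$ such that the norm of $\vr\vu$ in $L^2+L^{s/(s-1)}$ is at most $C\Lambda$. Interpolating between Step 2 and \eqref{Dw1}, we get
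\[
\Big|\int\vr\vu\cdot D_t\vw\,dx\Big|\le C\ep^{\alpha_0}\Lambda\mathcal S .
\]

It remains to check that $\vw$ may be used in \eqref{mom}. Mollify $f$ in time, approximate the result boundedly and almost everywhere by smooth functions, and cut off the corresponding fields at large $|z|$. The divergences stay bounded, so the pressure term passes to the limit. The other terms do so by Lemma \ref{LN} and \eqref{Dw1}.
\end{proof}

\end{document}
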